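# Action-angle variables and decoupling of the nonlocal vector nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonlocal vector nonlinear Schrödinger equation (NLSE) with a self-induced $\mathcal{PT}$-symmetric potential is shown to be completely integrable for any number of components, and so is its $m\times n$ matrix form. Action-angle variables are constructed on an open dense set of Schwartz potentials, with no restriction on their size or on the number of solitons. They come from $2\times2$ Schur complements of the scattering matrix and from the zeros of a nested family of its minors. In these variables the nonlocal reduction is explicit and the flow is linear. On an explicit invariant neighbourhood of zero, a canonical transformation turns the equation into $mn$ uncoupled scalar nonlocal NLSEs.

## 1. Introduction

Non-Hermitian Hamiltonians with parity-time symmetry can have real spectra [1]. The same symmetry appears in nonlinear wave equations whose potential is created by the field itself. The basic integrable example is the nonlocal NLSE of Ablowitz and Musslimani [2], with a potential proportional to $q(x)q^*(-x)$. Its action-angle variables were found by Gerdjikov and Saxena [3]. Small data give global solutions [4,5], while solitons can blow up in finite time [2,5].

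Sinha and Ghosh [6] studied the two-component equation. They obtained a Lax pair, a one-soliton solution, and one infinite sequence of conserved quantities generated by the scattering coefficient $a(k)$. Inverse scattering for multicomponent nonlocal reductions was developed further in [7,8]. These results stop short of complete integrability for two reasons. First, $n$ components require $n$ commuting actions at each value of $k$, and $a(k)$ supplies only one. Second, the nonlocal reduction relates the left reflection coefficients to the right ones [7]. It is therefore a nonlinear, nonlocal constraint on either of the usual minimal sets of scattering data.

For the local multicomponent NLSE, Kulish [9] selected action-angle variables from factorizations of the transition matrix, and the unreduced part of our construction may overlap with his. For first order systems whose leading matrix has distinct eigenvalues, Beals and Sattinger [10] obtained Darboux coordinates from triangular factorizations, treated one transposition at a time. We borrow that device. Here the leading matrix is degenerate, and we use only the transpositions between its two blocks. This choice produces unconstrained data and is compatible with the nonlocal reduction.

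In this paper we prove the following for all $m,n$ and all signs of the couplings.

- A set of nested scattering data gives free coordinates on an open dense subset of the phase space, solitons included (Proposition 1, Theorems 1 and 2).
- These are action-angle variables, and the actions form a complete commuting family (Theorem 3).
- Near zero, on a domain that does not shrink with $m$ and $n$, the equation is canonically equivalent to $mn$ uncoupled scalar equations (Theorem 4).

Section 2 introduces the model. Sections 3–5 treat the direct problem, the time evolution and the inverse problem. Section 6 illustrates the new variables on one soliton. Section 7 deals with the conserved quantities, Section 8 with the decoupling, and Section 9 summarizes.

## 2. The model and its scattering problem

Let $Q$ be $m\times n$, let $R$ be $n\times m$, and put $N=m+n$. We consider

$$iQ_t=Q_{xx}-2QRQ,\qquad -iR_t=R_{xx}-2RQR,\tag{1}$$

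under the reduction

$$R(x)=K_2\,Q(-x)^\dagger K_1,\qquad K=\operatorname{diag}(K_1,K_2)=\operatorname{diag}(\kappa_1,\dots,\kappa_N),\quad\kappa_\mu=\pm1.\tag{2}$$

The equation of [6] is the case $m=1$, $n=2$, $K=\operatorname{diag}(1,-1,-1)$. A star denotes complex conjugation, and a bar is only a label. Put

$$U=\begin{pmatrix}0&Q\\R&0\end{pmatrix},\qquad \Sigma=\operatorname{diag}(I_m,-I_n).$$

Let $\mathcal P_{\mathbb C}$ be the space of all Schwartz potentials $U$. The phase space $\mathcal P$ defined by (2) is the fixed set of the antilinear involution $(\iota U)(x)=KU(-x)^\dagger K$. System (1) is Hamiltonian with

$$\omega=-i\int\operatorname{tr}\,\delta Q\wedge\delta R\,dx,\qquad H=\int\operatorname{tr}(Q_xR_x+QRQR)\,dx,\tag{3}$$

and both are real on $\mathcal P$. A map is called holomorphic if it is continuous and holomorphic along complex lines.

Define $\Psi$ and the scattering matrix $T$ by

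$$\Psi_x=U_k\Psi,\quad U_k=e^{ikx\Sigma}Ue^{-ikx\Sigma},\quad\Psi(-\infty)=I,\qquad T=\Psi(+\infty)=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix}.$$

We use the following standard facts (see [11, Ch. 4]).

**(F1)** $\det T=1$. The blocks $b,\bar b$ are Schwartz functions of $k\in\mathbb R$, and $a-I$, $\bar a-I$ lie in every Sobolev space. The block $a$ and the lower right block of $T^{-1}$ extend analytically to $\mathbb C_+$. The block $\bar a$ and the upper left block of $T^{-1}$ extend to $\mathbb C_-$.

**(F2)** The first $m$ columns of $e^{-ikx\Sigma}\Psi e^{ikx\Sigma}$ and the last $n$ columns of $e^{-ikx\Sigma}\Psi T^{-1}e^{ikx\Sigma}$ extend boundedly to $\mathbb C_+$. The remaining columns extend to $\mathbb C_-$. These columns, and the analytic blocks in (F1), have expansions in $1/k$, uniform in $x$, which begin with the corresponding part of $I$. Everything depends holomorphically on $U$. For compactly supported $U$, $\Psi$ and $T$ are entire in $k$.

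**(F3)** The derivative of $T$ along the vector field (1) is $2ik^2[\Sigma,T]$.

## 3. Direct scattering problem

### 3.1 Triangular normalizations

Let $\sigma$ be an ordering of $\{1,\dots,N\}$. Let $\mathcal N_\sigma$ and $\mathcal N^t_\sigma$ be the groups of unipotent matrices that are upper, respectively lower, triangular in this ordering. If the leading principal minors of $T$ in the ordering $\sigma$ are nonzero, there are a unique $s^\sigma\in\mathcal N_\sigma$ and a unique diagonal $h^\sigma$ with

$$Ts^\sigma\in\mathcal N^t_\sigma\,h^\sigma .$$

The entries of $h^\sigma$ are the ratios of consecutive leading minors. Column $\nu$ of $s^\sigma$ is rational in $T$, and its denominator is the minor on the predecessors of $\nu$.

Suppose that $\nu$ immediately follows $\mu$ in $\sigma$, and let $\sigma'$ be the ordering with these two exchanged. Let $J$ be the set of predecessors of $\mu$, let $C=(\mu,\nu)$, and form the $2\times2$ Schur complement

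$$S=T_{CC}-T_{CJ}T_{JJ}^{-1}T_{JC}.$$

Now treat $C$ as a single block. Let $s^\circ$ be the block upper triangular matrix with identity diagonal blocks for which $Ts^\circ$ is block lower triangular. The $C$-block of $Ts^\circ$ is $S$. With $E_{\mu\nu}$ the matrix units,

$$s^\sigma=s^\circ\Big(I-\frac{S_{12}}{S_{11}}E_{\mu\nu}\Big),\qquad s^{\sigma'}=s^\circ\Big(I-\frac{S_{21}}{S_{22}}E_{\nu\mu}\Big).\tag{4}$$

We use the two orderings

$$\sigma^+=(1,\dots,N),\qquad\sigma^-=(m+1,\dots,N,1,\dots,m).$$

Join them by a chain $\sigma_0=\sigma^+,\sigma_1,\dots,\sigma_{mn}=\sigma^-$, moving $m+1$ leftwards past $m,\dots,1$, then $m+2$, and so on. Each pair $(\mu,\nu)=(j,m+l)$, with $1\le j\le m$ and $1\le l\le n$, is exchanged exactly once. Call its Schur complement $S^{jl}$. If the exchange occurs at step $\alpha$, then (4) gives

$$s^{\sigma_{\alpha-1}}=s^{\sigma_\alpha}V_\alpha,\qquad V_\alpha=\Big(I+\frac{S^{jl}_{21}}{S^{jl}_{22}}E_{\nu\mu}\Big)\Big(I-\frac{S^{jl}_{12}}{S^{jl}_{11}}E_{\mu\nu}\Big).\tag{5}$$

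Thus $s^{\sigma^+}=s^{\sigma^-}V$ with $V=V_{mn}\cdots V_1$.

Let $\Delta_{jl}$ be the principal minor of $T$ on $\{1,\dots,j\}\cup\{m+1,\dots,m+l\}$, so that $\Delta_{00}=\Delta_{mn}=1$. These are the leading minors that occur along the chain, and

$$S^{jl}_{11}=\frac{\Delta_{j,l-1}}{\Delta_{j-1,l-1}},\qquad S^{jl}_{22}=\frac{\Delta_{j-1,l}}{\Delta_{j-1,l-1}},\qquad\det S^{jl}=\frac{\Delta_{jl}}{\Delta_{j-1,l-1}}.\tag{6}$$

Write $A^\pm_p$, $0\le p\le N$, for the leading minors in the ordering $\sigma^\pm$. The $A_p^+$ are the $\Delta_{j0}$ and $\Delta_{ml}$. The $A^-_p$ are the $\Delta_{0l}$ and $\Delta_{jn}$. By (F1) and Jacobi's formula for the minors of an inverse, $A_p^\pm$ is analytic in $\mathbb C_\pm$.

### 3.2 Scattering data

Call $U$ **generic** if

- **(G1)** no $\Delta_{jl}$ vanishes on $\mathbb R$;
- **(G2)** for each sign, the product $A_1^\pm\cdots A_{N-1}^\pm$ has only simple zeros in $\mathbb C_\pm$.

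The set $\mathcal G\subset\mathcal P_{\mathbb C}$ of generic potentials is open. Hence compactly supported potentials are dense in it.

For $U\in\mathcal G$, let $g_{jl}$ be the continuous square root of $\det S^{jl}$ on $\mathbb R$ that tends to $1$ at $+\infty$. The continuous data are

$$\bar\beta_{jl}=\frac{S^{jl}_{12}}{g_{jl}},\qquad\beta_{jl}=\frac{S^{jl}_{21}}{g_{jl}}.\tag{7}$$

They are Schwartz functions, because every term of the bordered minor giving $S_{12}^{jl}$ or $S_{21}^{jl}$ contains an entry of $\bar b$ or $b$. By (6),

$$W_{jl}:=1+\beta_{jl}\bar\beta_{jl}=\frac{\Delta_{j,l-1}\,\Delta_{j-1,l}}{\Delta_{jl}\,\Delta_{j-1,l-1}}.\tag{8}$$

In the scalar case $\beta=b$. For the two-component equation,

$$\beta_{11}=\frac{b_1}{\sqrt{a\,\bar a_{11}-b_1\bar b_1}},\qquad\beta_{12}=\frac{b_2\bar a_{11}-b_1\bar a_{21}}{\sqrt{\bar a_{11}}}.$$

Let $Z_p^\pm$ be the finite set of zeros of $A_p^\pm$ in $\mathbb C_\pm$. The points of $Z_m^+$ and $Z_n^-$ are the zeros of $\det a$ and $\det\bar a$, that is, the **eigenvalues**. We call the other points **inner zeros**. When a point $z\in Z_p^\pm$ is discussed, $\mu$ and $\nu$ denote the $p$-th and $(p+1)$-th indices of $\sigma^\pm$, and we drop the sign on $A_p^\pm$.

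For real $k$ put

$$M_\pm(x,k)=e^{-ikx\Sigma}\,\Psi s^{\sigma^\pm}e^{ikx\Sigma}.$$

The matrix $M_\pm$ is the matrix of $\mathbb C_\pm$-analytic columns in (F2), multiplied by a block diagonal matrix. That factor is rational in the analytic blocks of (F1), with denominators $A_p^\pm$. So $M_\pm$ extend to a function $M$ meromorphic off $\mathbb R$, and

$$M_+=M_-\,e^{-ikx\Sigma}Ve^{ikx\Sigma},\qquad M=I+\frac{M^{(1)}(x)}{k}+O(k^{-2}).\tag{9}$$

Since $M_x=-ik[\Sigma,M]+UM$, we have $U=i[\Sigma,M^{(1)}]$.

At $z\in Z_p^\pm$ only the column $M_\nu$ has a pole. It is simple, and

$$\operatorname*{res}_{k=z}M_\nu=c_z\,e^{izx(\Sigma_{\nu\nu}-\Sigma_{\mu\mu})}M_\mu(x,z),\qquad c_z\neq0.\tag{10}$$

For compactly supported $U$ this follows from (4), because $s^\circ$ is regular at $z$. The general case follows by approximation. Neither $M_\mu(x,z)$ nor the residue vanishes identically in $x$, since $M_{\mu\mu}\to1$ as $x\to-\infty$ and $M_{\nu\nu}\to A_{p+1}/A_p$ as $x\to+\infty$. Hence the approximating constants converge to a nonzero limit.

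Define $\lambda_z$ and $\gamma_z$ by

$$c_z=-\lambda_z\frac{A_{p-1}(z)}{A_p'(z)},\qquad\gamma_z=-\lambda_z^2\,\frac{A_{p-1}(z)}{A_{p+1}(z)}.\tag{11}$$

For compact support, let $S$ be the Schur complement of the pair $(\mu,\nu)$. Then $S_{11}(z)=0$, $\lambda_z=S_{12}(z)$ and $\gamma_z=S_{12}(z)/S_{21}(z)$.

The **nested scattering data** of $U$ are

$$\Phi(U)=\big(\beta_{jl},\ \bar\beta_{jl};\ Z_p^\pm;\ \lambda_z\big).$$

The map $\Phi$ is holomorphic on $\mathcal G$.

### 3.3 Symmetry reduction

Reversing $x$ and taking the adjoint both reverse the order of the factors in the ordered exponential defining $T$. Therefore

$$T[\iota U](k)=K\,T[U](-k^*)^\dagger K,\tag{12}$$

for real $k$, and for all $k$ if $U$ has compact support. The same relation holds for each Schur complement $S$, and each principal minor $\Delta(k)$ becomes $\Delta(-k^*)^*$. It follows that $\iota U$ and $U$ have the same data exactly when

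$$\bar\beta_{jl}(k)=\kappa_{jl}\,\beta_{jl}(-k)^*,\qquad\kappa_{jl}:=\kappa_j\kappa_{m+l}\,g_{jl}(-\infty)=\pm1,\tag{13}$$

$$Z_p^\pm=-(Z_p^\pm)^*,\qquad\lambda_z\,\lambda_{-z^*}^{\,*}=-\kappa_\mu\kappa_\nu\frac{A_{p+1}(z)}{A_{p-1}(z)}.\tag{14}$$

For (14), use $S_{12}S_{21}=-\det S$ at $z$ for compact support, and then continuity. In particular $\gamma_z\gamma^*_{-z^*}=1$ on $\mathcal P$.

**Proposition 1.** *The set $\mathcal G\cap\mathcal P$ is open and dense in $\mathcal P$.*

*Proof.* Approximate a given potential by a compactly supported $U\in\mathcal P$ for which the $mn$ entries of $Q$ are linearly independent functions.

For real $\eta$, the map $U\mapsto e^{\eta x\Sigma}Ue^{-\eta x\Sigma}$ preserves $\mathcal P$ and this independence, and it replaces $T(k)$ by $T(k-i\eta)$. The entire functions $\Delta_{jl}$ have countably many zeros. So an arbitrarily small $\eta$ achieves (G1).

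Next, for each complex $k$, the map $U\mapsto T(k)\in SL_N$ is a submersion at $U$ with respect to compactly supported variations. Indeed,

$$T^{-1}\delta T=\int\Psi^{-1}\delta U_k\Psi\,dx.$$

If a traceless $X$ is orthogonal to all of these under the trace pairing, then $Y=\Psi X\Psi^{-1}$ is block diagonal for every $x$. In the equation $Y_x=[U_k,Y]$ the left side is block diagonal and the right side is block off-diagonal, so both vanish. The values of $Q$ span all $m\times n$ matrices. Hence $Y$ is scalar, and $X=0$.

Choose a finite-dimensional real space $E\subset\mathcal P$ of compactly supported variations whose complexification gives a submersion at each of the finitely many zeros. The leading minors in a fixed ordering are distinct primes of $\mathbb C[SL_N]$, so their product is square-free. Its pullback under $(k,e)\mapsto T[U+e](k)$ is then a square-free germ at each zero. The discriminant of its Weierstrass polynomial in $k$ is a nonzero holomorphic germ on $E\oplus iE$. A product of such germs cannot vanish on an open subset of $E$. Thus (G2) holds for some arbitrarily small $e\in E$. ∎

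For $m=n=1$ this answers, in the Schwartz topology, a question about the density of generic data raised in [5, Sec. 2.1].

## 4. Time evolution

By (F3), $T$ evolves by conjugation with the diagonal matrix $e^{2ik^2t\Sigma}$. All $\Delta_{jl}$ and all their zeros are therefore conserved, and genericity is preserved. The map $\Phi$ carries the vector field (1) to the generator of the linear flow

$$\bar\beta_{jl}\mapsto e^{4ik^2t}\bar\beta_{jl},\qquad\beta_{jl}\mapsto e^{-4ik^2t}\beta_{jl},\qquad\lambda_z\mapsto e^{2iz^2t(\Sigma_{\mu\mu}-\Sigma_{\nu\nu})}\lambda_z.\tag{15}$$

The formula for $\lambda_z$ follows from $\lambda_z=S_{12}(z)$ for compact support, and from continuity in general. At inner zeros $\lambda_z$ is constant.

## 5. Inverse scattering problem

We first recover the minors from the data. By (8), the product $\Pi_{jl}=\prod_{j'\le j,\ l'\le l}W_{j'l'}$ telescopes to $\Delta_{j0}\Delta_{0l}/\Delta_{jl}$. Hence, for $0<j<m$ and $0<l<n$,

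$$\Delta_{m0}\Delta_{0n}=\Pi_{mn},\qquad\frac{\Delta_{j0}}{\Delta_{jn}}=\frac{\Pi_{jn}}{\Delta_{0n}},\qquad\frac{\Delta_{0l}}{\Delta_{ml}}=\frac{\Pi_{ml}}{\Delta_{m0}}.\tag{16}$$

Taken in this order, these are $N-1$ scalar Riemann–Hilbert (RH) problems. Each has one unknown analytic in $\mathbb C_+$ and one analytic in $\mathbb C_-$, both with prescribed zeros and equal to $1$ at infinity. Divide out the zeros by rational factors, take logarithms and apply the Cauchy projections. This gives a unique solution exactly when the winding numbers of the two sides agree.

Call abstract data **admissible** if:

- $\beta_{jl},\bar\beta_{jl}$ are Schwartz functions, and no $W_{jl}$ vanishes on $\mathbb R$;
- the sets $Z_p^\pm\subset\mathbb C_\pm$ are finite and pairwise disjoint, and every $\lambda_z\ne0$;
- the winding conditions for (16) hold.

These conditions are open. Admissible data determine all $\Delta_{jl}=\Delta_{j0}\Delta_{0l}/\Pi_{jl}$. They then determine $S^{jl}$ by (6) and (7), $V$ by (5), and $c_z$ by (11). So they define the RH problem (9), (10).

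Any solution of this problem has determinant one, and the quotient of two solutions is entire. By Liouville's theorem there is at most one solution.

**Theorem 1.** *The set of admissible data for which (9), (10) is solvable at every real $x$ is open, and $\Phi$ maps $\mathcal G$ biholomorphically onto it.*

We need an algebraic lemma. Write $\mathcal N_\alpha=\mathcal N_{\sigma_\alpha}$.

**Lemma.** *Let the $V_\alpha$ have the form (5), with arbitrary numbers in place of the two ratios. Then*

1. *$V_{\alpha'}\cdots V_{\alpha+1}\in\mathcal N_{\alpha'}\mathcal N_\alpha$ for $\alpha\le\alpha'$;*
2. *$\mathcal N_0\mathcal N_\alpha\cap\mathcal N_{mn}\mathcal N_\alpha=\mathcal N_\alpha$.*

*The same statements hold when all orderings are reversed.*

*Proof.* (1) We use induction on $\alpha'$. Let $V_{\alpha'}=(I+yE_{\nu\mu})(I+y'E_{\mu\nu})$, and let the product of the earlier factors be $X_1X_2$ with $X_1\in\mathcal N_{\alpha'-1}$ and $X_2\in\mathcal N_\alpha$. Then $(I+y'E_{\mu\nu})X_1\in\mathcal N_{\alpha'-1}$. Since $\mu$ and $\nu$ are adjacent, this matrix equals $X_3(I+y''E_{\mu\nu})$ with $X_3\in\mathcal N_{\alpha'}$. Also $I+yE_{\nu\mu}\in\mathcal N_{\alpha'}$. Finally $I+y''E_{\mu\nu}\in\mathcal N_\alpha$, because this pair has not been exchanged before.

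(2) For any two orderings, $\mathcal N_\sigma=(\mathcal N_\sigma\cap\mathcal N^t_{\sigma'})(\mathcal N_\sigma\cap\mathcal N_{\sigma'})$. So an element of the intersection has a factorization in $\mathcal N_\alpha^t\mathcal N_\alpha$, necessarily unique, whose first factor lies in both $\mathcal N_0$ and $\mathcal N_{mn}$. That factor is block diagonal with upper triangular blocks. It therefore lies in $\mathcal N_\alpha\cap\mathcal N_\alpha^t=\{I\}$. ∎

*Proof of Theorem 1.* Section 3 shows that the data of a generic potential belong to the stated set. They determine $M$ and hence $U$, so $\Phi$ is injective. Conversely, take admissible data for which the problem is solvable at every $x$. Following Beals and Coifman [12], we treat the two ends of the line separately.

*Step 1: $x\le1$.* By part (1) of the Lemma,

$$V=\begin{pmatrix}I&0\\ *&I\end{pmatrix}v\begin{pmatrix}I&*\\0&I\end{pmatrix},$$

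where $v$ is block diagonal and upper unipotent. The matrices $V-I$ and $v-I$ and the starred blocks are Schwartz.

Let $\chi(k)$ be the block diagonal, upper unipotent matrix such that $\chi_+=\chi_-v$, $\chi(\infty)=I$, condition (10) holds at the inner zeros, and there are no other poles. It exists and is unique. Indeed, the jump and residues of each column involve only earlier columns, so each column is a Cauchy integral plus partial fractions.

The matrix $\hat M=M\chi^{-1}$ is regular at the inner zeros. The problem for $M$ is equivalent to

$$\hat M_+=\hat M_-\begin{pmatrix}I&0\\ \bar\rho\,e^{2ikx}&I\end{pmatrix}\begin{pmatrix}I&\rho\,e^{-2ikx}\\0&I\end{pmatrix},\tag{17}$$

with Schwartz $\rho,\bar\rho$, together with residue conditions at the eigenvalues. In these conditions $c_zE_{\mu\nu}$ is replaced by $c_z\chi(z)E_{\mu\nu}\chi(z)^{-1}$, which lies in an off-diagonal block.

This is the usual matrix inverse problem [11, Ch. 4]. Its Fourier transform is the system of Marchenko equations on $L^2(0,\infty)$, with kernel $F(2x-y-y')$ and right side $F(2x-y)$, up to signs. The entries of $F(y)$ are Fourier transforms of $\rho,\bar\rho$, plus multiples of $e^{\mp izy}$ for the eigenvalues $z\in\mathbb C_\pm$. Thus $F$ is smooth, decreases rapidly with all derivatives at $-\infty$, and depends holomorphically on the data.

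The Marchenko operator is the identity plus a compact operator. A null vector would give a solution $M^0$ of the RH problem that vanishes at infinity. Then $M^0M^{-1}$ would be entire and vanish at infinity, so $M^0=0$. Hence the operator is invertible for every $x$.

It tends to the identity as $x\to-\infty$. Its inverse is therefore bounded uniformly for $x\le1$, and this persists for nearby data. The matrix $U=i[\Sigma,M^{(1)}]$ is read off from the Marchenko solution at $y=0$. Differentiating the equations in $x$ shows that $U$ is smooth, decreases rapidly with all derivatives at $-\infty$, and depends holomorphically on the data.

The Marchenko solution tends to zero as $x\to-\infty$. So for real $k$ the matrices $\psi_\pm=e^{ikx\Sigma}M_\pm e^{-ikx\Sigma}$ have the limits

$$s_+=\begin{pmatrix}I&\rho\\0&I\end{pmatrix}\chi_+\in\mathcal N_0,\qquad s_-=\begin{pmatrix}I&0\\-\bar\rho&I\end{pmatrix}\chi_-\in\mathcal N_{mn}.\tag{18}$$

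*Step 2: $x\ge-1$.* Form the diagonal matrices $h_\alpha=h^{\sigma_\alpha}$ from the reconstructed minors. Put $\tilde M=M(h^{\sigma^\pm})^{-1}$ in $\mathbb C_\pm$. Multiplying $2\times2$ matrices gives

$$h_\alpha V_\alpha h_{\alpha-1}^{-1}=\Big(I-\frac{S_{12}}{S_{22}}E_{\mu\nu}\Big)\Big(I+\frac{S_{21}}{S_{11}}E_{\nu\mu}\Big).\tag{19}$$

At $z\in Z_p^\pm$, the $\mu$-th entry of $h^{\sigma^\pm}$ has a simple zero and the $\nu$-th entry has a simple pole. So $\tilde M$ satisfies (10) with $\mu$ and $\nu$ exchanged and a new nonzero constant.

Thus $\tilde M$ solves an equivalent problem of the same form with all orderings reversed. Step 1 applies to it with $x$ replaced by $-x$. We obtain the same conclusions on $x\ge-1$, and $\psi_\pm(+\infty)\in\mathcal N^t_{\sigma^\pm}h^{\sigma^\pm}$. Together, the two steps show that solvability at all $x$ is an open condition, and that $U$ is a Schwartz potential depending holomorphically on the data.

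*Step 3: $U$ has the given data.* The function $(M_x+ik[\Sigma,M])M^{-1}$ is entire and tends to $U$, so it equals $U$. Hence $\psi_\pm=\Psi s_\pm$, where $\Psi$ and $T$ now belong to $U$. Moreover $s_+=s_-V$ and $Ts_\pm=\psi_\pm(+\infty)$. Put

$$s_\alpha=s_+(V_\alpha\cdots V_1)^{-1}=s_-V_{mn}\cdots V_{\alpha+1}.$$

The Lemma gives $s_\alpha\in\mathcal N_\alpha$. Its reversed form, applied to (19), gives $Ts_\alpha h_\alpha^{-1}\in\mathcal N^t_\alpha$.

So the minors $\Delta_{jl}$ of $T$ are the prescribed ones, $U$ is generic, and $s_\alpha=s^{\sigma_\alpha}$. The factors $V_\alpha$ of $U$ are then the prescribed ones, and so are $\beta_{jl}$ and $\bar\beta_{jl}$. Finally, $M$ coincides with the function of Section 3.2, so the constants $c_z$ agree. ∎

**Theorem 2.** *A generic potential satisfies the reduction (2) if and only if its data satisfy (13) and (14). Near any point of $\mathcal G\cap\mathcal P$, the following are free real-analytic coordinates on $\mathcal P$:*

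- *the $mn$ complex Schwartz functions $\beta_{jl}$;*
- *$(z,\log\gamma_z)\in\mathbb C^2$ for each pair $\{z,-z^*\}$ of distinct zeros;*
- *$(\operatorname{Im}z,\arg\gamma_z)\in\mathbb R^2$ for each purely imaginary zero.*

*The solution with a generic initial value is the image of the motion (15) under $\Phi^{-1}$. It exists in the Schwartz class exactly as long as that motion stays in $\Phi(\mathcal G)$.*

*Proof.* Conditions (13) and (14) say that $\Phi(\iota U)=\Phi(U)$, and $\Phi$ is injective. By (11), $\log\gamma_z$ can replace $\lambda_z$ locally, and the second condition in (14) then reads $\gamma_z\gamma^*_{-z^*}=1$. The image of $\Phi$ is open, so there are no other local constraints. The last assertion holds because the diffeomorphism $\Phi$ intertwines the two vector fields. ∎

## 6. One-soliton solution

The inner zeros have a simple meaning. In the equation of [6], take $Q=(\xi_1,\xi_2)\,u$ with a constant unit row vector $\xi$. Let $u$ be a regular profile of the scalar one-soliton of [2], with eigenvalues $i\eta$ and $-i\bar\eta$. The soliton of [6] has $|\xi_1|=|\xi_2|$. Here

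$$b=0,\qquad\bar b=0,\qquad a=\frac{k-i\eta}{k+i\bar\eta},\qquad\bar a=I+(a^{-1}-1)\,\xi^\dagger\xi.$$

Consequently

$$\Delta_{11}=\frac{k-\zeta}{k+i\bar\eta},\qquad\Delta_{01}=\frac{k-\zeta}{k-i\eta},\qquad\zeta=i\big(\eta|\xi_2|^2-\bar\eta|\xi_1|^2\big).$$

The potential is generic when $\xi_1\xi_2\ne0$ and $\zeta\neq0$. It then has exactly one inner zero, $\zeta$, and

$$\gamma_\zeta=\frac{\xi_1^*\xi_2}{\xi_1\xi_2^*}.$$

So $\zeta$ records how the soliton is shared between the components, and $\gamma_\zeta$ records their relative phase. The coefficient $a(k)$ detects neither.

## 7. Conserved quantities and action-angle variables

**Theorem 3.** *On $\mathcal G$, and hence on $\mathcal G\cap\mathcal P$,*

$$\omega=\frac1{\pi i}\sum_{j,l}\int_{\mathbb R}\frac{\delta\bar\beta_{jl}\wedge\delta\beta_{jl}}{1+\beta_{jl}\bar\beta_{jl}}\,dk+\sum_z\delta\log\gamma_z\wedge\delta z,\tag{20}$$

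*where $z$ runs over all eigenvalues and inner zeros. The actions $\log W_{jl}(k)$ and $z$ are conserved and Poisson commute. Their angles $\frac12\log(\bar\beta_{jl}/\beta_{jl})$ and $\log\gamma_z$ move linearly in time.*

*The family of actions is complete. Wherever every $\beta_{jl}$ is nonzero on a dense subset of $\mathbb R$, the common kernel of their differentials is Lagrangian. Such points are dense in $\mathcal P$.*

*Proof.* Both sides of (20) are continuous, so we may assume that $U$ and its variations have compact support. We compute $\omega$ as a residue, in the manner of [10,13]. For a solution $\psi=\Psi s$ put

$$\Omega[s](k)=\int\operatorname{tr}\big(\delta U_k\wedge\delta\psi\,\psi^{-1}\big)\,dx .$$

In $\mathbb C_\pm$ we have $\Omega[s^{\sigma^\pm}]=\int\operatorname{tr}(\delta U\wedge\delta M\,M^{-1})\,dx$. The off-diagonal blocks of $M^{(1)}$ are $Q/2i$ and $-R/2i$, so this equals $-\omega/k+O(k^{-2})$. The expansion may be varied by Cauchy's estimates. The residue theorem in the two half-planes gives

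$$\omega=\frac1{2\pi i}\int_{\mathbb R}\big(\Omega[s^{\sigma^+}]-\Omega[s^{\sigma^-}]\big)\,dk-\sum_z\operatorname*{res}_{k=z}\Omega[s^{\sigma^\pm}].\tag{21}$$

We have $(\psi^{-1}\delta\psi)_x=\psi^{-1}\delta U_k\psi$. Hence, for any $x$-independent matrix $G$,

$$\Omega[sG]-\Omega[s]=\operatorname{tr}\Big(\big[(Ts)^{-1}\delta(Ts)-s^{-1}\delta s\big]\wedge\delta G\,G^{-1}\Big).$$

Take $s=s^\circ$. Both $s^\circ$ and $Ts^\circ$ are block triangular, so the $C$-block of the square bracket is $S^{-1}\delta S$. Write $d=\det S$. The first formula in (4) gives

$$\Omega[s^\sigma]-\Omega[s^\circ]=-(S^{-1}\delta S)_{21}\wedge\delta\frac{S_{12}}{S_{11}}=\frac{S_{12}S_{21}}{2d}\,\delta\log\frac{S_{12}}{S_{21}}\wedge\delta\log\frac{S_{12}S_{21}}{S_{11}^2}.\tag{22}$$

The formula for $s^{\sigma'}$ is obtained by exchanging the subscripts $1$ and $2$. Subtract the two, and use $S_{12}S_{21}/d=W-1$ and $S_{11}S_{22}/d=W$. The result is

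$$\Omega[s^\sigma]-\Omega[s^{\sigma'}]=\delta\log\frac{\bar\beta}{\beta}\wedge\delta\log W=\frac{2\,\delta\bar\beta\wedge\delta\beta}{W}.$$

By continuity in $S$, the outer equality also holds where $\beta\bar\beta=0$. Summing along the chain turns the integral in (21) into the first term of (20).

At $z\in Z_p^\pm$, apply (22) to the pair $(\mu,\nu)$ attached to $z$. The form $\Omega[s^\circ]$ is regular there. Also $S_{12}S_{21}/d=-1$ at $z$, and $\delta\log S_{11}=-\delta z/(k-z)+O(1)$. The residue is therefore $-\delta\log\gamma_z\wedge\delta z$. This proves (20).

By (20), the Hamiltonian vector field of $\frac1{\pi i}\int f\log W_{jl}\,dk$, with $f$ a test function, is

$$\dot{\bar\beta}_{jl}=f\bar\beta_{jl},\qquad\dot\beta_{jl}=-f\beta_{jl}.$$

That of $z$ is $\partial/\partial\log\gamma_z$. These fields preserve every action, so the actions commute. Conservation and linear motion follow from (15).

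Let $\Lambda$ be the common kernel of the differentials of the actions. It contains the Hamiltonian fields just found, so $\Lambda^\perp\subset\Lambda$. On $\Lambda$ we have $\delta z=0$ and $\beta\,\delta\bar\beta+\bar\beta\,\delta\beta=0$. Thus $\delta\bar\beta\wedge\delta\beta=0$ wherever $\beta\ne0$, and by the density hypothesis everywhere. So $\Lambda$ is isotropic, and $\Lambda^\perp=\Lambda$. At points of $\mathcal P$ it is $\iota$-invariant, so its real part is Lagrangian too. These points are dense because the $\beta_{jl}$ are free coordinates. ∎

For the vector equation ($m=1$), expand $\log\Delta_{1l}$, $0\le l<n$, in powers of $1/(2ik)$. By (16) the coefficients are functions of the actions, and by (12) they are real. This gives $n$ infinite sequences of real commuting charges.

The sequence of [6] is the one generated by $\Delta_{10}=a$. By (16) it depends only on $\prod_lW_{1l}$ and the eigenvalues, so it is incomplete for $n\ge2$. For two components, $\Delta_{11}=(T^{-1})_{33}$, and the second sequence begins

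$$\log\Delta_{11}=-\frac1{2ik}\int r_2q_2\,dx+\frac1{(2ik)^2}\Big[\int r_2\,\partial_xq_2\,dx+\iint_{x<y}(r_2q_1)(x)\,(r_1q_2)(y)\,dx\,dy\Big]+\cdots$$

## 8. Mapping to uncoupled scalar equations

The continuous part of (20) is a sum of $mn$ copies of its scalar version. This suggests using each pair $(\beta_{jl},\bar\beta_{jl})$ as the data of a scalar field. With $\|\cdot\|$ the operator norm, define the open set

$$\mathcal O=\Big\{U\in\mathcal P:\ \sup_{k\in\mathbb R}\|T(k)-I\|<\tfrac23\Big\}.$$

The $p$-th term of the series for $T$ has norm at most $\big(\int\|Q\|\,dx\big)^p$. Hence $\mathcal O$ contains every potential in $\mathcal P$ with $\int\|Q\|\,dx<2/5$.

**Theorem 4.** *Solutions that start in $\mathcal O$ are global and stay in $\mathcal O$. There is a real-analytic canonical diffeomorphism $Q\mapsto(u_{jl})$ from $\mathcal O$ onto an open set of $mn$-tuples of Schwartz functions. It carries (1), (2) to the uncoupled equations*

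$$i\partial_tu_{jl}=\partial_x^2u_{jl}-2\kappa_j\kappa_{m+l}\,u_{jl}(x,t)^2\,u_{jl}(-x,t)^*.\tag{23}$$

*Its derivative at zero is the identity. Every charge generated by $\log\det a$, including the mass, momentum and energy, is the sum of the corresponding charges of the $u_{jl}$.*

*Proof.* Put $\epsilon=\sup\|T-I\|$ and $\tau=\epsilon^2/(1-\epsilon^2)<4/5$. For $0\le y\le\epsilon$ we have $\epsilon^2-y^2\le\tau(1-y)^2$. So, for vectors,

$$|v'-v|^2+|v''|^2\le\epsilon^2|v|^2\quad\Longrightarrow\quad|v''|^2\le\tau|v'|^2.\tag{24}$$

*Global existence.* Every principal submatrix of $I+\theta(T-I)$ is invertible for $0\le\theta\le1$. Hence all $\Delta_{jl}$ are nonzero on $\mathbb R$ with winding number zero. So $U$ is generic, all $Z_p^\pm$ are empty, and $g_{jl}(-\infty)=1$.

By (18), $\rho=-a^{-1}\bar b$ and $\bar\rho=\bar a^{-1}b$. Applying (24) to the block rows of $T$ gives $\|\rho\|,\|\bar\rho\|\le\sqrt\tau<1$. The flow (15) only multiplies $\rho$ and $\bar\rho$ by phases. The Marchenko equations are therefore solvable by a Neumann series for all $x$ and $t$, and Theorem 2 gives a global solution. It stays in $\mathcal O$ because $T$ evolves by unitary conjugation.

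*Bounds on the scalar data.* Each Schur complement satisfies $\|S-I\|\le\epsilon$. To see this, given $v\in\mathbb C^2$, choose $v_J$ with $T_{JJ}v_J+T_{JC}v=0$. The principal submatrix of $T-I$ on $J\cup C$ sends $(v_J,v)$ to $(-v_J,(S-I)v)$. Hence

$$|v_J|^2+|(S-I)v|^2\le\epsilon^2\big(|v_J|^2+|v|^2\big),$$

which gives the claim. Now fix $(j,l)$ and apply (24) to the rows and columns of $S$. We find

$$|\beta|^2\le\tau|W|,\qquad|\bar\beta|^2\le\tau|W|,\qquad|1-W^{-1}|\le\tau.$$

In particular $|\arg W|\le\arcsin\tau$, and $(\beta,\bar\beta)$ are admissible scalar data with no zeros.

*Solvability of the scalar problem.* Factor $W=a_+a_-$, with $a_\pm$ analytic and zero-free in $\mathbb C_\pm$ and equal to $1$ at infinity. The scalar problem (17) has $\rho=-\bar\beta/a_+$ and $\bar\rho=\beta/a_-$. A null vector of its Marchenko operator is a pair $f_\pm$ in the Hardy spaces $H^2(\mathbb C_\pm)$ with

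$$f_-+\rho\,e^{-2ikx}f_+\in H^2(\mathbb C_+),\qquad f_+-\bar\rho\,e^{2ikx}f_-\in H^2(\mathbb C_-).\tag{25}$$

We use a weight of Helson–Szegő type [14]. The function $\phi=\big(a_+(k)/a_-(k^*)^*\big)^{1/2}$ is analytic in $\mathbb C_+$, and both $\phi$ and $1/\phi$ are bounded there. On $\mathbb R$ put $w=|\phi|$. Then

$$\arg\phi=\tfrac12\arg W,\qquad|\rho|\le\sqrt\tau/w,\qquad|\bar\rho|\le\sqrt\tau\,w.$$

Multiply the first function in (25) by $\phi f_-^*$ and the second by $f_+^*/\phi^*$. Both integrals over $\mathbb R$ vanish by analyticity. With $c=\cos(\frac12\arcsin\tau)$, taking real parts gives

$$c\int w|f_-|^2\le\sqrt\tau\int|f_+f_-|,\qquad c\int w^{-1}|f_+|^2\le\sqrt\tau\int|f_+f_-|.$$

If both $f_\pm$ were nonzero, multiplying these and using the Cauchy–Schwarz inequality would give $c^2\le\tau$. But

$$c^2=\tfrac12\big(1+\sqrt{1-\tau^2}\big)>\tfrac45>\tau.$$

So one of $f_\pm$ vanishes, and by (25) so does the other. The scalar problem is thus solvable at every $x$.

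*The transformation.* Theorems 1 and 2 for $m=n=1$, together with (13), now give a unique field $u_{jl}$ with data $(\beta_{jl},\bar\beta_{jl})$ and reduction sign $\kappa_j\kappa_{m+l}$. The map $Q\mapsto(u_{jl})$ is a composition of real-analytic diffeomorphisms between open sets. It is canonical by (20), and it intertwines the flows by (15).

To first order $\bar\beta_{jl}=\int e^{2ikx}Q_{jl}\,dx$, which gives the derivative at zero. Finally, the first equation in (16) shows that $\det a$ is the product of the $mn$ scalar coefficients $a_+$. Taking logarithms gives the additivity of the charges. ∎

## 9. Summary and discussion

We have passed from the Lax integrability of the two-component nonlocal NLSE to complete integrability of the vector and matrix equations of any size. The actions missing from $a(k)$ are supplied by nested minors of the scattering matrix. Their zeros carry the polarization of the solitons, much as auxiliary roots do in the nested Bethe ansatz. On $\mathcal O$, the coupling between components can be removed by a canonical change of variables.

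The construction is suited to the nonlocal reduction because (12) preserves each principal minor. The local reduction exchanges a minor with its complement, which in general lies outside our family, so no such claim is made for the local Manakov system. We have not constructed coordinates at non-generic potentials. The decoupling is proved only on the soliton-free set $\mathcal O$, and the constants $2/3$ and $2/5$ are not claimed to be optimal.
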